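# Causality Bounds and a Low-Mass Window for Sterile Neutrino Dark Matter With Self-Interacting Neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** New interactions of active neutrinos allow sterile neutrinos produced by oscillations to make up the dark matter (DM). The viable masses and mixings have so far been mapped one mediator and one cosmology at a time, and for a single scalar mediator structure formation requires $m_s>37$ keV. We derive from causality and unitarity an upper bound on the sterile neutrino yield that holds for any expansion history. The interaction is arbitrary apart from a mild condition on its temperature dependence. For DM produced above a temperature $T_*$, with an expansion at least as fast as the standard one, the bound gives $\sin^22\theta\gtrsim2\times10^{-20}(10\,{\rm keV}/m_s)^3(T_*/{\rm MeV})^3$. An explicit model comes within a factor of 1.4 of it. We also construct an interaction that resonantly fills only the lowest momentum modes, with no lepton asymmetry and no new sterile neutrino coupling. It opens the range $5\text{–}37$ keV in the standard cosmology, close to the limit of 3.7 keV that applies to any oscillation production from a symmetric thermal plasma.

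## 1 Introduction

A gauge singlet fermion $\nu_s$ with a keV-scale mass $m_s$ and a small mixing angle $\theta$ with an active neutrino is one of the simplest dark matter (DM) candidates. Its production through oscillations and weak collisions, the Dodelson–Widrow mechanism [1], needs mixings that X-ray searches exclude. A large lepton asymmetry avoids this problem by making the conversion resonant [2].

Non-standard interactions (NSI) of the active neutrinos are another way out. Scalar [3] and vector [4] mediators, including sub-MeV ones [5], raise the yield at fixed mixing. Chichiri, Gelmini, Lu and Takhistov [6] combined this freedom with our ignorance of the expansion rate before Big Bang Nucleosynthesis (BBN). They scanned three mediator models in four cosmologies and found the "underproduction lines" below which sterile neutrinos cannot be all of the DM. They did not impose free-streaming limits.

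For the scalar mediator in the standard cosmology, An, Gluscevic, Nadler and Zhang [7] later obtained $m_s>37$ keV from Milky Way satellites. Parashari et al. [8] added Lyman-$\alpha$ limits on the interaction strength, leaving only a small part of the original region. All of these results refer to particular mediators. They do not tell us how far a different interaction could move the boundaries.

In this work we answer this question analytically. There are two main results.

1. **A bound on the yield**, Eq. (3.16), which contains no mediator mass or coupling. It replaces the scanned underproduction lines by one formula valid for general NSI and expansion histories. It also shows that a colder spectrum requires a larger mixing.
2. **An NSI that produces cold sterile neutrinos.** It lowers the smallest viable mass from 37 keV to about 5 keV, for the same limit on thermal warm DM as in Ref. [7]. No interaction in our class can go below 3.7 keV.

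Several ingredients have precedents. Kramers–Kronig relations have been used to bound DM scattering rates in materials [9]. Level crossings caused by thermal masses appear in Refs. [3, 10] and, between two sterile states, in Ref. [11]. Energy-independent refractive masses are discussed in Ref. [12]. Cold spectra have been obtained from lepton asymmetries [2], from decays between nearly degenerate particles [13], and from an oscillating scalar coupled to $\nu_s$ [14]. The 3.7 keV limit adapts the degenerate-fermion argument of Ref. [15]. To our knowledge, the bound on the yield and the cold production through active neutrino interactions alone are new.

Section 2 specifies the cosmologies. Section 3 derives the bound and solves the explicit model. Section 4 translates both into the mass–mixing plane, and Section 5 summarizes the results and their limitations.

## 2 Pre-BBN cosmology

As in Ref. [6], we assume that entropy is conserved and fix $g_*=10.75$, so that $\epsilon=p/T$ is constant for a free particle. The standard (Std) expansion rate is

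$$
H_{\rm Std}=\sqrt{\frac{8\pi^3g_*}{90}}\frac{T^2}{M_{\rm Pl}},\qquad TH_{\rm Std}=4.46\times10^{-10}\,{\rm eV}^2\left(\frac{T}{\rm MeV}\right)^3 . \tag{2.1}
$$

We consider production between a temperature $T_*$ and an arbitrarily high initial temperature $T_1$. We leave $H(T)$ unspecified and use only a lower envelope,

$$
H(T)\ge H_*\,(T/T_*)^{n-1},\qquad n>0,\qquad T_*\le T\le T_1 . \tag{2.2}
$$

Every expanding history has such an envelope. In general relativity, extra components with positive energy give $H\ge H_{\rm Std}$, so one can take $n=3$ and $H_*=H_{\rm Std}(T_*)$.

The cosmologies of Ref. [6] have $H=\eta(T/T_{\rm tr})^\beta H_{\rm Std}$ above $T_{\rm tr}=5$ MeV, and hence $n=3+\beta$:

- kination (K), with $\eta=1$ and $\beta=1$;
- a fast scalar-tensor model (ST1), with $\eta=7.4\times10^5$ and $\beta=-0.8$;
- a slow scalar-tensor model (ST2), with $\eta=0.03$ and $\beta=0$.

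## 3 Sterile neutrino production with general active neutrino interactions

We consider a relativistic $\nu_s$, initially absent, that interacts only through its mixing with one active flavor. The plasma has no particle–antiparticle asymmetry, and the active neutrinos have the distribution $f(\epsilon)=(e^\epsilon+1)^{-1}$. Their potential $V$ and damping rate $\Gamma>0$ combine into a complex thermal mass squared,

$$
\Pi(E,T)=2EV-iE\Gamma .
$$

For $\theta\ll1$ the usual Boltzmann equation [3, 7] reads

$$
\frac{df_s}{dt}=\Gamma_s(f-f_s),\qquad \Gamma_s=\frac{\sin^22\theta}{4}\frac{m_s^2}{E}\,\mathcal A,\qquad \mathcal A=\frac{m_s^2E\Gamma}{|m_s^2-\Pi|^2}. \tag{3.1}
$$

We have dropped a term $m_s^4\sin^22\theta$ from the denominator, which can only increase the rate. The solution at $T_*$ is

$$
f_s=f\,(1-e^{-\gamma}),\qquad \gamma(\epsilon)=\frac{m_s^2\sin^22\theta}{4\epsilon}\int_{T_*}^{T_1}\frac{d\ln T}{TH}\,\mathcal A(\epsilon T,T). \tag{3.2}
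$$

We define $N=\int d\epsilon\,\epsilon^2f_s$ and $\langle\epsilon^2\rangle=N^{-1}\int d\epsilon\,\epsilon^4f_s$. One active species has $N=1.803$ and a present density of $112\ {\rm cm}^{-3}$. The observed $\Omega_{\rm DM}h^2=0.12$ therefore corresponds to

$$
N_{\rm DM}=20.4\ {\rm eV}/m_s . \tag{3.3}
$$

**The class of interactions.** The functions $V$ and $\Gamma$ are not independent. Causality makes the retarded self-energy analytic for ${\rm Im}\,E>0$, and unitarity fixes the sign of its imaginary part. In a symmetric plasma $\Pi(-E)=\Pi(E)^*$. These properties are expressed by the Kramers–Kronig relation

$$
\Pi(E,T)=m_0^2(T)-b(T)E^2+\frac{2E^2}{\pi}\int_0^\infty\frac{\Gamma(E',T)\,dE'}{(E+i0)^2-E'^2}, \tag{3.4}
$$

with $m_0^2\ge0$ and $b>0$. The term $-bE^2$ represents heavy mediators, including the $W$ and $Z$. Equation (3.4) is our first assumption.

The second assumption concerns the temperature dependence. For each of the three quantities $Y=E\Gamma,\ m_0^2,\ bE^2$, we require

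$$
0<\tau_-\le\tau\le\tau_+,\qquad \tau\equiv\left.\frac{\partial\ln Y}{\partial\ln T}\right|_{ET}. \tag{3.5}
$$

The derivative is taken at fixed $ET$ because this product sets the center-of-mass energy of a collision. Scattering on a massless species with occupation $n(p/T)$ and any cross section $\sigma(s)$ gives

$$
E\Gamma=\frac{T^2}{16\pi^2ET}\int ds\,s\,\sigma(s)\int_{s/4ET}^\infty dq\,n(q).
$$

Thus $\tau=2$ whatever the number, spins, masses and couplings of the mediators. The weak potential $V=-BET^4$ also has $\tau=2$.

Massive targets raise $\tau$. Consider a Yukawa coupling $g$ between the neutrino, a Weyl fermion $F$ and a complex scalar $B$. The standard one-loop self-energy [16] for a lightlike neutrino momentum $q$ is

$$
\Pi=g^2\sum_{i=F,B}\int\frac{d^3p}{(2\pi)^3\omega_i}\,n_i(\omega_i)\,\frac{(2q\cdot p)^2}{(2q\cdot p+i0)^2-\Delta^2},\qquad \Delta=|M_B^2-M_F^2| . \tag{3.6}
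$$

The interaction $\frac12\lambda\phi\nu\nu$ of Ref. [3] is the case $F=\nu$, $B=\phi$. The imaginary part of Eq. (3.6) then gives

$$
E\Gamma=\frac{\lambda^2T^2w}{4\pi}L,\qquad L=\ln\frac{1+e^{-w}}{1-e^{-w-\epsilon}},\qquad w=\frac{m_\phi^2}{4ET}. \tag{3.7}
$$

At fixed $w$ we have $\epsilon\propto T^{-2}$, so $\tau-2=2\epsilon/[(e^{w+\epsilon}-1)L]$. The inequalities $e^{w+\epsilon}-1\ge e^w(e^\epsilon-1)$ and $L\ge e^{-w}(1+e^{-\epsilon})\ln2$ give $0\le\tau-2\le1/\ln2$. The one-loop vector self-energy differs only by an overall factor.

We therefore use $\tau_-=2$ and $\tau_+=4$ for numerical values. The derivation keeps $\tau_\pm$ general, which allows for thresholds and running couplings.

**An upper bound on the yield.** At a resonance $\mathcal A$ can be arbitrarily large, so there is no useful bound on the instantaneous rate. However, $\mathcal A$ is the derivative of a phase confined between $0$ and $\pi$. Causality lets us relate this derivative to the evolution of the phase with temperature.

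We first set $m_0=0$. Define $v=-(ET)^2$, $t=(E'T)^2$ and

$$
d\mu(t)=\frac2\pi\,\Gamma\,dE'=\frac{E'\Gamma}{\pi}\frac{dt}{t}.
$$

Equation (3.4) becomes

$$
\Pi=P(v)\equiv\frac{b}{T^2}\,v+\int\frac{v\,d\mu(t)}{v+t}.
$$

For $v>0$, $P$ increases from zero to infinity. There is thus a unique $v_0>0$ with $P(v_0)=m_s^2$. Dividing out this zero gives

$$
Q(v)\equiv\frac{P(v)-m_s^2}{v-v_0}=\frac{b}{T^2}+\int\frac{t\,d\mu(t)}{(v+t)(v_0+t)}. \tag{3.8}
$$

The function $Q$ is positive for $v>0$, and ${\rm Im}\,Q$ has the sign opposite to ${\rm Im}\,v$. Hence $\ln Q$ is analytic off the negative axis and has a bounded imaginary part. Such a function is determined up to a constant by a dispersion integral over its boundary phase [17].

Physical energies correspond to $v=-t-i0$, where $Q=(m_s^2-\Pi)/(t+v_0)$. The boundary phase is therefore $\delta=\arg(m_s^2-\Pi)\in(0,\pi)$. For $v>0$, the derivative of the dispersion integral gives

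$$
\Phi\equiv-\frac{vQ'(v)}{Q(v)}=\frac1\pi\int_0^\infty\frac{v\,dt}{(t+v)^2}\,\delta(t),\qquad 0\le\Phi\le1 . \tag{3.9}
$$

We evaluate $\Phi$ at $v=a^2T^4$, with $a$ a constant. Since $t=\epsilon^2T^4$, it is then an average of $\delta$ over momenta $\epsilon\sim a$.

From the definition of $\delta$ we have $-\partial\delta/\partial\ln m_s^2=\mathcal A$. The corresponding difference quotients are non-negative, so Fatou's lemma gives

$$
-\frac{\partial\Phi}{\partial\ln m_s^2}\ge R(T)\equiv\frac1\pi\int_0^\infty d\epsilon\,\frac{2a^2\epsilon}{(\epsilon^2+a^2)^2}\,\mathcal A(\epsilon T,T). \tag{3.10}
$$

Next we compute the temperature derivative of $\Phi$. Dividing the right side of Eq. (3.8) by $Q$ defines a probability distribution in $t$, in which the $b$ term is a point mass at $t=\infty$. Denote averages over it by an overline. Then $\Phi=\overline X$, where $X=v/(v+t)\in[0,1]$.

The temperature enters $\Phi$ in three ways.

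*(i) Through $v_0$.* Differentiating $P(v_0,T)=m_s^2$ gives

$$
\frac{dv_0}{d\ln T}=-\tau_0\,\frac{\partial v_0}{\partial\ln m_s^2},
$$

where $\tau_0=\partial\ln P/\partial\ln T$ at fixed $v=v_0$. All terms in $P(v_0)$ are positive, so $\tau_0\ge\tau_-$. Because $m_s$ enters $\Phi$ only through $v_0$, this contribution to $d\Phi/d\ln T$ is $-\tau_0\,\partial\Phi/\partial\ln m_s^2\ge\tau_-R$.

*(ii) Through $d\mu$ and $b$.* By Eq. (3.5), this contribution is $\overline{(X-\Phi)(\tau-\tau_-)}$. Since $X-\Phi\ge-\Phi(1-X)$, it is at least $-(\tau_+-\tau_-)\Phi(1-\Phi)$.

*(iii) Through $v\propto T^4$.* We have $\partial X/\partial\ln v=X(1-X)$, and the unnormalized weight has logarithmic derivative $-X$. The contribution is

$$
4\left[\overline{X(1-X)}-\left(\overline{X^2}-\Phi^2\right)\right]\ge-4\Phi(1-\Phi),
$$

where we used $\overline{X^2}\le\Phi$.

Adding the three contributions, we obtain

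$$
\tau_-R\le\frac{d\Phi}{d\ln T}+k\,\Phi(1-\Phi),\qquad k=4+\tau_+-\tau_- . \tag{3.11}
$$

We multiply by $W=(T_*/T)^n$ and integrate by parts. Using $0\le\Phi\le1$ in the boundary terms,

$$
\begin{aligned}
\tau_-\int_{T_*}^{T_1}WR\,d\ln T&\le W(T_1)+\int_{T_*}^{T_1}W\left[n\Phi+k\Phi(1-\Phi)\right]d\ln T\\
&\le W(T_1)+C\,[1-W(T_1)]\le C .
\end{aligned}\tag{3.12}
$$

Here $C$ is the maximum of $\Phi+(k/n)\Phi(1-\Phi)$ on $[0,1]$:

$$
C=\frac{(n+k)^2}{4nk}\quad(k>n),\qquad C=1\quad(k\le n). \tag{3.13}
$$

Equation (2.2) says that $1/(TH)\le W/(T_*H_*)$. Combining this with Eqs. (3.2), (3.10) and (3.12), we find for every $a>0$

$$
\int_0^\infty d\epsilon\,\frac{2a^2\epsilon^2\,\gamma(\epsilon)}{(\epsilon^2+a^2)^2}\le G\equiv\frac{\pi C}{4\tau_-}\,\frac{m_s^2\sin^22\theta}{T_*H_*}. \tag{3.14}
$$

A term $m_0^2>0$ is the limit of a contribution to $d\mu$ of total weight $m_0^2$ concentrated at $t\to0$. Because $\Gamma>0$, $\mathcal A$ converges pointwise in this limit. Equation (3.14) then continues to hold, again by Fatou's lemma.

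Two choices of $a$ turn Eq. (3.14) into bounds on the abundance. First take $a=2$. The function $(\epsilon^2+4)^2f(\epsilon)$ equals 8 at the origin and has its global maximum, 8.036, at $\epsilon=2.82$. With $f_s\le f\gamma$ this gives $N\le1.005\,G$.

Second, use $f_s\le\gamma/2$ and Jensen's inequality, noting that $(\epsilon^2+a^2)^{-2}$ is convex in $\epsilon^2$:

$$
G\ge4a^2\int\frac{\epsilon^2f_s\,d\epsilon}{(\epsilon^2+a^2)^2}\ge\frac{4a^2N}{(\langle\epsilon^2\rangle+a^2)^2}. \tag{3.15}
$$

We set $a^2=\langle\epsilon^2\rangle$. The sterile neutrinos produced above $T_*$ therefore obey

$$
\boxed{\;N\le\frac{\pi C}{4\tau_-}\,\frac{m_s^2\sin^22\theta}{T_*H_*}\,\min\left\{1.005,\ \langle\epsilon^2\rangle\right\}.\;} \tag{3.16}
$$

The derivation assumes neither weak coupling nor narrow resonances. For $n=3$ and $2\le\tau\le4$ we have $C=9/8$. Raising $\tau_+$ to 8 increases $C$ only to 1.41.

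**Resonant production of cold sterile neutrinos.** We now construct a model that nearly saturates Eq. (3.16). In addition to $\phi$, it contains a complex scalar $S$ and a Majorana fermion $\chi$ of nearly equal mass $M$:

$$
\mathcal L\supset\tfrac12\lambda\,\phi\,\nu\nu+y\,S\,\chi\nu+{\rm h.c.} \tag{3.17}
$$

Both couplings involve only the active neutrino. As in Ref. [3], they arise from gauge-invariant operators with Higgs insertions.

For $\Delta\to0$, Eq. (3.6) shows that the pair generates a real, energy-independent thermal mass,

$$
m_0^2=\frac{y^2}{2\pi^2}\int_0^\infty\frac{p^2\,dp}{\omega\sinh(\omega/T)}\ \longrightarrow\ \frac{y^2T^2}{8}\quad(T\gg M). \tag{3.18}
$$

A single light scalar gives the same thermal mass, but it later decays into sterile neutrinos with thermal momenta. The degeneracy of the pair closes this channel.

We take $\phi$ to be heavy, so that its potential is $V=-BET^4$ with $B=7\pi^2\lambda^2/(90m_\phi^4)$. We work in the standard cosmology with $M\ll T\ll m_\phi$, and define

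$$
T_0=\frac{\sqrt8\,m_s}{y},\qquad \epsilon_c^2=\frac{2m_s^2}{27BT_0^6},\qquad x=\frac{T^2}{T_0^2},\qquad u=\frac{\epsilon}{\epsilon_c}. \tag{3.19}
$$

Then ${\rm Re}\,\Pi/m_s^2=x-Z$, with $Z=4u^2x^3/27$. The resonance condition ${\rm Re}\,\Pi=m_s^2$ becomes

$$
u^2=\frac{27(x-1)}{4x^3}. \tag{3.20}
$$

The right side has its maximum, equal to 1, at $x=3/2$. Modes with $\epsilon<\epsilon_c$ cross the resonance twice, at the roots $x_\pm$. Modes with $\epsilon>\epsilon_c$ never cross it.

At weak coupling the crossings are narrow and $\mathcal A\to\pi\,\delta_D(x-Z-1)$, with $\delta_D$ the Dirac function. On resonance $d(x-Z)/d\ln T=6-4x$. Equation (3.2) gives, for $u<1$,

$$
\gamma=\alpha\,h(u),\qquad h(u)=\frac1u\sum_\pm\frac{x_\pm^{-3/2}}{|3-2x_\pm|},\qquad \alpha=\frac{G_0}{\epsilon_c},\qquad G_0=\frac{\pi m_s^2\sin^22\theta}{8T_0H(T_0)}. \tag{3.21}
$$

Each term is a Landau–Zener exponent, which does not depend on the damping of the active state [18]. The result thus also applies when the crossings are coherent.

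Equation (3.20) gives $|u\,du|=\frac{27}{8}|3-2x|\,x^{-4}dx$, and the two roots together cover $1<x<\infty$. Hence

$$
\int_0^1u^2h\,du=\frac{27}{8}\int_1^\infty x^{-11/2}dx=\frac34,\qquad \int_0^1u^4h\,du=\frac{243}{520}. \tag{3.22}
$$

Moreover $h\ge\sqrt2$, because at the lower root

$$
u\,x^{3/2}(3-2x)=\tfrac{\sqrt{27}}{2}\sqrt{x-1}\,(3-2x)\le1/\sqrt2 .
$$

These relations show how tight Eq. (3.16) is. Take $T_*$ just below $T_0$, so that $G=\frac98G_0$, and take $\theta$ small enough that $f_s\simeq f\gamma$.

- For $\epsilon_c\gg1$ we have $\gamma=G_0/\epsilon$ and $N=\pi^2G_0/12$. The first bound in Eq. (3.16) exceeds this by a factor of 1.37.
- For $\epsilon_c\ll1$ we have $N=\frac38G_0\epsilon_c^2$ and $\langle\epsilon^2\rangle=\frac{81}{130}\epsilon_c^2$. The second bound exceeds this by a factor of 1.87.

We also need results for arbitrary $\alpha$. Let $s_0=1-e^{-\sqrt2\alpha}$. From $h\ge\sqrt2$ and concavity,

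$$
s_0\le1-e^{-\alpha h}\le s_0\,h/\sqrt2 .
$$

As $\alpha$ grows, $N$ rises continuously to $N_c=\int_0^{\epsilon_c}\epsilon^2f\,d\epsilon$, with $N\ge s_0N_c$. Any $N<N_c$ is therefore reached for some

$$
\alpha\le-\frac{1}{\sqrt2}\ln\left(1-\frac{N}{N_c}\right). \tag{3.23}
$$

With the weight $u^2(1-e^{-\alpha h})$, the same inequalities and Eq. (3.22) give

$$
\langle1-u^2\rangle\ge\frac{2/15}{3/(4\sqrt2)}>\frac14 .
$$

Including the decreasing factor $f$ can only lower $\langle u^2\rangle$. The resonant population thus has

$$
\langle\epsilon^2\rangle_{\rm res}<\tfrac34\,\epsilon_c^2 . \tag{3.24}
$$

**Non-resonant production.** Collisions also populate modes with $\epsilon>\epsilon_c$. We evaluate the two relevant contributions at leading order.

The first is off-shell scattering. The cross sections for $\nu\nu\to\nu\nu$ and $\nu\bar\nu\to\nu\bar\nu$ are $\lambda^4s/(32\pi m_\phi^4)$ and $\lambda^4s/(48\pi m_\phi^4)$. They give $\Gamma=7\pi\lambda^4ET^4/(1728\,m_\phi^4)$. Adding the weak rate $0.92\,G_F^2ET^4$, we have

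$$
\frac{E\Gamma}{m_s^2}=rZ,\qquad r=\frac{5\lambda^2}{192\pi}+\frac{0.46\,G_F^2}{B}.
$$

The arithmetic–geometric mean inequality gives $x=u^{-2/3}(27Z/4)^{1/3}\le u^{-2/3}(1+Z)$. For $u>1$ it follows that

$$
\mathcal A\le\frac{rZ}{(1+Z)^2\,(1-u^{-2/3})^2}.
$$

We integrate Eq. (3.2) over all temperatures, using $\int_0^\infty Z^{-1/2}(1+Z)^{-2}dZ=\pi/2$:

$$
\gamma_{\rm off}\le\frac{\alpha\,r}{9\sqrt3}\,\left(1-u^{-2/3}\right)^{-2}. \tag{3.25}
$$

The singularity at $u=1$ is cut off by the resonance width, which rounds the edge of the spectrum over $\delta u\lesssim r^{2/3}$.

The second contribution comes from on-shell $\phi$ at higher temperatures, where $Z\gg1$. We use Eq. (3.7) with $L\simeq e^{-w}$, and $|\Pi|\simeq2BE^2T^4=c\lambda^2T^2/(2\pi^2w^2)$ with $c=7\pi^4/360$. This gives $\mathcal A\simeq\pi^3m_s^2w^5e^{-w}/(c\lambda T)^2$, and

$$
\gamma_{\rm on}\simeq\frac{32\pi^2G_0\,m_s^2T_0^3\,\epsilon^{3/2}}{c^2\lambda^2m_\phi^5}\int_0^\infty w^{13/2}e^{-w}dw=1.7\times10^6\,\alpha\,\epsilon_c^3\,\epsilon^{3/2}\left(\frac{T_0}{m_\phi}\right)^9 . \tag{3.26}
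$$

The integrand peaks at $w=6.5$. The next term in the expansion of $\Pi$, of relative size about $12/w^2$, increases $|\Pi|$ there and so reduces the yield.

The rates quoted in Ref. [6] are four times the off-shell and on-shell rates used here. Our normalization follows from the cross sections above and from Eq. (3.6). We give the effect of the larger rates in the next section.

## 4 Constraints and viable regions

We impose the free-streaming limit by comparing root-mean-square velocities with those of a thermal relic, a standard approximation for non-thermal DM [19]. A thermal relic of mass $m_{\rm WDM}$ has $\langle\epsilon^2\rangle=12.94\,(11.3\,{\rm eV}/m_{\rm WDM})^{2/3}$. The limit $m_{\rm WDM}>6.5$ keV [20], which is the one used in Ref. [7], becomes

$$
\langle\epsilon^2\rangle\le\left(\frac{m_s}{15\ {\rm keV}}\right)^2 . \tag{4.1}
$$

The scale of 15 keV varies as $m_{\rm WDM}^{4/3}$. For the spectrum $f_s\propto\epsilon^{-1/2}f$ of a weakly coupled single scalar, Eq. (4.1) gives $m_s>47$ keV. In that case it is somewhat stricter than the 37 keV limit of Ref. [7].

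**The smallest mass.** Equation (3.1) implies $f_s\le1/2$ for any interaction and any expansion history. At fixed $N$, the coldest such distribution equals $1/2$ up to a cutoff and vanishes above it. Thus $\langle\epsilon^2\rangle\ge\frac35(6N)^{2/3}$. With Eqs. (3.3) and (4.1), this gives

$$
m_s\ge0.57\,m_{\rm WDM}=3.7\ {\rm keV}. \tag{4.2}
$$

**The smallest mixing.** Suppose that a fraction $\xi$ of the DM is produced above $T_*$. The $\langle\epsilon^2\rangle$ of this component is at most $1/\xi$ times that of the whole DM. Equations (3.3), (3.16) and (4.1) give

$$
\sin^22\theta\ \ge\ \mathcal S\,\xi\left(\frac{10\ {\rm keV}}{m_s}\right)^3\max\left\{1,\ \xi\left(\frac{15\ {\rm keV}}{m_s}\right)^2\right\}, \tag{4.3}
$$

$$
\mathcal S=2.0\times10^{-20}\;\frac{\tau_-}{2}\,\frac{9}{8C}\,\frac{H_*}{H_{\rm Std}(T_*)}\left(\frac{T_*}{\rm MeV}\right)^3 . \tag{4.4}
$$

For $\xi=1$ this is the general underproduction line. Only the second entry of the maximum relies on structure formation. Table 1 lists $\mathcal S$ for the cosmologies of Section 2.

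| Cosmology | $n$ | $C$ | $\mathcal S$ for $T_*=5$ MeV | $\mathcal S$ for $T_*=1$ MeV |
|---|---|---|---|---|
| Std | 3 | 1.13 | $2.5\times10^{-18}$ | $2.0\times10^{-20}$ |
| K | 4 | 1.04 | $2.7\times10^{-18}$ | $2.0\times10^{-20}$ |
| ST1 | 2.2 | 1.27 | $1.6\times10^{-12}$ | $2.0\times10^{-20}$ |
| ST2 | 3 | 1.13 | $7.6\times10^{-20}$ | $1.6\times10^{-20}$ |

*Table 1. The coefficient in Eq. (4.3) for any NSI with $2\le\tau\le4$. The values of $n$ and $C$ refer to $T>5$ MeV. In the last column we use $H\ge H_{\rm Std}$ for K and ST1. For ST2 we add the bounds for the intervals below and above 5 MeV.*

The last column shows that the pre-BBN history matters little if production can continue down to 1 MeV. It also shows that no cosmology with $H\ge H_{\rm Std}$ can go below the Std bound.

For a given mixing, the bound limits how early the DM can be made. Setting $\xi=1/2$, the median production temperature for $H\ge\eta H_{\rm Std}$ satisfies

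$$
T_{1/2}\le0.47\ {\rm GeV}\,\left(\frac{m_s}{10\ {\rm keV}}\right)\left(\frac{\sin^22\theta}{10^{-12}\,\eta}\right)^{1/3}. \tag{4.5}
$$

This can be compared with the scan of Ref. [6]. At $m_s=7.1$ keV its smallest mixings are $8\times10^{-18}$ (Std) and $1.2\times10^{-18}$ (ST2). Equation (4.5) then requires $T_{1/2}\lesssim7$ MeV and $T_{1/2}\lesssim11$ MeV, respectively. Ref. [6] reports production mostly below 5 MeV in the first case and a peak near 10 MeV in the second.

**The window between 5 and 37 keV.** We apply the model of Eq. (3.17) to a sterile neutrino that mixes with $\nu_\tau$. We choose

$$
m_\phi=1.3\ {\rm GeV},\qquad \lambda=0.036,\qquad M=20\ {\rm MeV},\qquad y=2.4\times10^{-4}\,\frac{m_s}{5\ {\rm keV}} . \tag{4.6}
$$

By Eq. (3.19), these values give $T_0\simeq60$ MeV and $\epsilon_c\simeq m_s/(15\ {\rm keV})$. The free-streaming condition is then simply $\langle\epsilon^2\rangle\le\epsilon_c^2$.

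Equation (3.23) bounds the mixing needed for the full DM abundance. The results are in Table 2, together with the radiative lifetime $t_\gamma=7.2\times10^{21}\,{\rm s}\,({\rm keV}/m_s)^5/\sin^22\theta$.

| $m_s$ (keV) | $\epsilon_c$ | $N_{\rm DM}$ | $N_c$ | $\alpha$ at most | $\sin^22\theta$ at most | $t_\gamma$ (s) at least |
|---|---|---|---|---|---|---|
| 5 | 0.33 | $4.1\times10^{-3}$ | $5.4\times10^{-3}$ | 1.0 | $3.3\times10^{-12}$ | $7\times10^{29}$ |
| 10 | 0.67 | $2.0\times10^{-3}$ | $3.7\times10^{-2}$ | $4.0\times10^{-2}$ | $6.6\times10^{-14}$ | $1\times10^{30}$ |
| 20 | 1.33 | $1.0\times10^{-3}$ | 0.21 | $3.4\times10^{-3}$ | $2.8\times10^{-15}$ | $8\times10^{29}$ |
| 37 | 2.47 | $5.5\times10^{-4}$ | 0.73 | $5.4\times10^{-4}$ | $2.4\times10^{-16}$ | $4\times10^{29}$ |

*Table 2. Sterile neutrinos that constitute all of the DM for the parameters of Eq. (4.6), in the standard cosmology.*

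X-ray line searches in this mass range reach lifetimes of order $10^{29}$ s [21]. These points are therefore allowed, and not far from current sensitivity.

Free streaming is most restrictive at $m_s=5$ keV. There $r=1.1\times10^{-5}$, and Eqs. (3.25) and (3.26) give

$$
\gamma_{\rm off}\lesssim1.1\times10^{-6},\qquad \gamma_{\rm on}\lesssim6\times10^{-8}\,\epsilon^{3/2}.
$$

In the first estimate we set the last factor of Eq. (3.25) to 1.5, its value near the peak of $\epsilon^4f$. The two warm components together make up about 0.1% of the DM. With $\int\epsilon^4f\,d\epsilon=23.3$, $\int\epsilon^{11/2}f\,d\epsilon=285$ and Eq. (3.24), we find

$$
\frac{\langle\epsilon^2\rangle}{\epsilon_c^2}\lesssim0.75+0.06+0.04<1 . \tag{4.7}
$$

The two small terms scale roughly as $\alpha/m_s$ and $\alpha m_s^2$, and both decrease as $m_s$ grows. Equation (4.1) is thus satisfied over the whole range of Table 2. With the four times larger rates of Ref. [6], the same argument applies from 6 keV upward.

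The new particles must also be cosmologically harmless. We take $M_\chi-M_S=0.1$ MeV and add a coupling $\frac12y'S\nu_\mu\nu_\mu$ with $y'=10^{-5}$. This coupling does not involve the flavor that mixes with $\nu_s$. The decays $\chi\to S\nu_\tau$ and $S\to\nu_\mu\nu_\mu$ have rates $y^2(M_\chi-M_S)^2/(4\pi M)$ and $y'^2M/(32\pi)$, so both lifetimes are below $10^{-9}$ s. The pair stays in equilibrium, leaves no relic and cannot stream out of a supernova core. Its mass is above the BBN and CMB limits of about 10 MeV [22].

The pair does not spoil the cold spectrum. On-shell absorption in Eq. (3.6) needs a target energy above $M^2E/\Delta$. It is suppressed by $e^{-100\epsilon}$ and adds only very slow particles. Two-body scattering on the pair has $\Gamma\lesssim10^{-2}y^4T$ and switches off near $T\sim M/4$. At 5 keV it contributes $\gamma\lesssim2\times10^{-8}$, well below $\gamma_{\rm off}$.

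The remaining limits are also met:

- The coupling $\lambda$ is about an order of magnitude below the $Z$ and $\tau$ decay limits for $\nu_\tau$ [23].
- The strength $\lambda^2/m_\phi^2\simeq8\times10^{-10}\ {\rm MeV}^{-2}$ is far below the range probed in Ref. [8].
- The lifetime for $\nu_s\to3\nu$ through $\phi$ exchange exceeds $10^{23}$ s.

We have used $g_*=10.75$ and $M\ll T_0$. The actual value $M/T_0=1/3$ lowers $m_0^2$ by 20%, which a slightly larger $y$ compensates. The actual number of degrees of freedom at production is near 20. This raises $H$ by about 35% and reduces the final momenta by about 20%. The required mixing then increases by less than a factor of two. The final spectrum changes little, since it is fixed by $N_{\rm DM}$ and by the cutoff, which can be restored by adjusting $\lambda$.

## 5 Conclusions

Causality ties the potential of an active neutrino to its damping rate, and this limits how efficiently any interaction can turn it into a sterile neutrino. For $2\le\tau\le4$ and $H\ge H_{\rm Std}$, the yield above a temperature $T_*$ is at most 1.4 times that of a single thermal-mass level crossing at $T_*$. The resulting underproduction line, Eq. (4.3), extends the twelve combinations of mediator and cosmology scanned in Ref. [6] to general interactions and expansion histories. A measured mass and mixing would limit the production temperature through Eq. (4.5), even if the mediator remained unknown.

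The limit $m_s>37$ keV is a property of the single-mediator model. A nearly degenerate scalar–fermion pair together with a heavy scalar confines the resonance to low momenta. This allows sterile neutrino DM down to about 5 keV in a lepton-symmetric universe with a standard expansion history. The general limit of 3.7 keV leaves little room for further reduction. The cost is two more particles, degenerate at the percent level.

The two results have different status. Equation (3.16) follows without further approximation from the Boltzmann equation and assumptions (3.4) and (3.5). It does not cover lepton asymmetries, direct couplings of $\nu_s$, or phase transitions that violate Eq. (3.5). We have shown that it is nearly attained by a model consistent with BBN for $T_*$ of several tens of MeV, but not for $T_*$ near 1 MeV. The low-mass window rests on a leading-order calculation and on the velocity criterion (4.1). Locating its edge precisely will require a numerical treatment of the spectrum and of the matter power spectrum.
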